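\documentclass[11pt]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sM}{\mathcal M}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\sD}{\mathcal D}
\newcommand{\sO}{\mathcal O}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\vd}{vd}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Gromov--Witten invariants and automorphisms]
{Gromov--Witten Invariants and\\ Automorphisms of Stable Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
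\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety and
$\beta\in H_2(X,\mathbb Z)$ an effective class, possibly zero. We write
$\Mb_{g,n}(X,\beta)$ for the stack of $n$-pointed stable maps of genus $g$
and class $\beta$. Unless stated otherwise $2g-2+n>0$, so there are
stabilization and evaluation morphisms
$$
\rho:\Mb_{g,n}(X,\beta)\longrightarrow\Mb_{g,n},\qquad
\ev:\Mb_{g,n}(X,\beta)\longrightarrow X^n.
$$
Let $L_i$ be the $i$-th cotangent line bundle on $\Mb_{g,n}(X,\beta)$ and
$\psi_i=c_1(L_i)$. For $\alpha\in H^*(\Mb_{g,n},\mathbb Q)$ and
$\phi_i\in H^*(X,\mathbb Q)$, the Gromov--Witten invariants are
\begin{equation}\label{gw}
\langle\tau_{a_1}(\phi_1)\cdots\tau_{a_n}(\phi_n)\mid\alpha\rangle_{g,\beta}
:=\int_{[\Mb_{g,n}(X,\beta)]^{\vir}}
\rho^*\alpha\prod_{i=1}^n\psi_i^{a_i}\ev_i^*\phi_i .
\end{equation}
We speak of an \emph{ancestor} invariant if all $a_i=0$, and of a
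\emph{primary} invariant if moreover $\alpha=1$.

Call a homogeneous rational cohomology class \emph{$K$-integral} if it is
the leading term of the Chern character of a $K$-theory class. On $X$ we
use topological $K$-theory, and on $\Mb_{g,n}$ we use algebraic vector
bundles. Classes of algebraic cycles on $X$ are $K$-integral. So is every
integral class when $H^*(X,\mathbb Z)$ has no torsion \cite{AH2}. On
$\Mb_{g,n}$, all boundary strata decorated by monomials in $\psi$, $\kappa$
and $\lambda$ classes are $K$-integral. Throughout the paper, $\alpha$ and
the $\phi_i$ are assumed to be $K$-integral.

For $X$ a point, the denominators of \eqref{gw} were first considered by
Itzykson and Zuber \cite{IZ}, who linked them to automorphisms of Riemann
surfaces. Liu and Xu \cite{LX} proved their conjecture and showed that the
primes occurring in genus $g\geq2$ are exactly those up to $2g+1$. Recently
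Holmes \cite{Ho} proved that the least common denominator of the genus $g$
Hodge integrals is the Minkowski number
$$
T_{2g}=\prod_{p\ \mathrm{prime}}
p^{\sum_{i\geq0}\left\lfloor\frac{2g}{p^i(p-1)}\right\rfloor}.
$$

For a general target the situation looks very different. Already in genus
zero, multiple covers have automorphisms of every order. So one would expect
the denominators to grow with the degree of $\beta$ and with the dimension
of $X$. We will show that they are controlled by the genus and a single
further integer,
$$
\nu(\beta)=\max\left\{K_X\cdot\beta'\ \Big|\
\begin{array}{l}
\beta'\text{ is a sum of classes of rational curves},\\
\beta-\beta'\text{ is effective}
\end{array}\right\}.
$$
The empty sum is allowed, so $\nu(\beta)\geq0$. The maximum exists because
$\beta'$ has bounded degree. Note that $\nu(\beta)=0$ for all $\beta$ if $X$
is Fano or Calabi--Yau.

Define $\sD_{g,\nu}$ to be the least common denominator of all ancestor
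invariants of genus at most $g$, taken over \emph{all} $X$, all $n$ and all
$\beta$ with $\nu(\beta)\leq\nu$. Our main result is that this number is
finite. More precisely,
\begin{equation}\label{main}
\sD_{g,\nu}\ \Big|\ T_{2g}\,C_\nu,\qquad\text{where}\quad
C_\nu=\prod_{\substack{m\geq2,\ k\geq1\\ km\leq\nu}}(km)^{km}.
\end{equation}
As $C_0=C_1=1$, the ancestor invariants of all Fano and Calabi--Yau
manifolds taken together have the same common denominator as those of a
point. For $g\geq1$, the prime factors of $\sD_{g,\nu}$ turn out to be
exactly the primes up to $\max(2g+1,\nu)$. We also bound the denominators
of descendants.

For semipositive symplectic manifolds, Ruan and Tian \cite{RT} define
invariants through integer counts over a finite cover of $\Mb_{g,n}$. A
bound independent of $\beta$ is thus implicit in their construction, which
does not apply to general $X$. The idea of measuring loci with automorphisms
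by their virtual dimension goes back to Fukaya and Ono \cite{FO} and was
developed by Bai and Xu \cite{BX}, who construct new integer-valued
invariants. We work instead with the usual invariants and with Kawasaki's
Riemann--Roch formula. Givental and Tonita \cite{GT} applied that formula to
stable maps, and Chou and Lee \cite{CL} used quantum $K$-theory to study
integrality for Calabi--Yau threefolds in genus zero.

Section 2 collects the Riemann--Roch formula and what is needed about the
Minkowski number. Section 3 analyzes those automorphisms of stable maps
which are invisible on $\Mb_{g,n}$. Section 4 contains the proof of
\eqref{main} and its consequences. In Section 5 we compute an invariant of
an intersection of quadrics, which shows that the dependence on $\nu$ is
necessary and close to optimal.

\section{Basic properties of $\sD_{g,\nu}$}

Taking for $X$ a point, the theorem of Holmes quoted above gives a lower
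bound.

\begin{lemma}\label{lower}
Every common denominator of the invariants defining $\sD_{g,\nu}$ is a
multiple of $T_{2g}$.
\end{lemma}

Let us justify the examples of $K$-integral classes given above. The class
of a subvariety is the leading term of the Chern character of its structure
sheaf. The Chern class $c_i(V)$ is the leading term of
$\ch\gamma^i(V-\rk V)$, where $\gamma^i$ is Grothendieck's operation.
Products of $K$-integral classes are $K$-integral. So are their pushforwards
under forgetful and gluing maps, by the Grothendieck--Riemann--Roch theorem.

Upper bounds will be obtained by writing a multiple of \eqref{gw} as an
Euler characteristic. Put $\sM=\Mb_{g,n}(X,\beta)$. Its virtual dimension is
$$
\vd\sM=3g-3+n+(1-g)\dim X-K_X\cdot\beta .
$$
The inertia stack $I\sM$ parametrizes stable maps together with an
automorphism $\sigma$. A connected component $F$ of $I\sM$ is
\emph{untwisted} if $\sigma=1$ on it, and \emph{twisted} otherwise. The
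$\sigma$-invariant part of the obstruction theory of $\sM$ defines a virtual
class $[F]^{\vir}$, of dimension $\vd F$.

The pullback to $F$ of a class $E\in K^0(\sM)$ splits into eigenparts
$E_\zeta$ for $\sigma$. We set
$$
\ch_F(E)=\sum_\zeta\zeta\,\ch(E_\zeta)\in H^{\mathrm{even}}(F,\mathbb C).
$$
The map $\ch_F$ is a ring homomorphism, and the constant term of $\ch_F(E)$
is the trace of $\sigma$ on a fibre of $E$. The same notation will be used
on $\Mb_{g,n}$.

We need the virtual Kawasaki--Riemann--Roch formula of Tonita \cite{Ton}, in
its form relative to $\ev$. This form follows from the Riemann--Roch theorem
for Deligne--Mumford stacks \cite{To} and the cycle-level virtual formulas
of Ravi and Sreedhar \cite{RS}.

\begin{theorem}[\cite{RS,To,Ton}]\label{krr}
There are classes $\Td_F\in H^{\mathrm{even}}(F,\mathbb C)$, with constant
term $1$ when $F$ is untwisted, such that for every $E\in K^0(\sM)$
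$$
\ch\big(R\ev_*(E\otimes\sO^{\vir})\big)\,\mathrm{td}(X^n)\cap[X^n]
=\sum_F\ev_*\big(\ch_F(E)\Td_F\cap[F]^{\vir}\big).
$$
\end{theorem}

Pair both sides with $\ch(\eta)$, where $\eta\in K^0_{\mathrm{top}}(X^n)$.
The integrality theorem of Atiyah and Hirzebruch \cite{AH1} gives
\begin{equation}\label{int}
\sum_F\int_{[F]^{\vir}}\ev^*\ch(\eta)\,\ch_F(E)\Td_F\ \in\ \mathbb Z.
\end{equation}
Our aim is to choose $E$ so that all the twisted terms vanish. The next
lemma deals with the automorphisms that can be seen on $\Mb_{g,n}$. It puts
into $K$-theoretic form the argument with level structures in \cite{Ho}.

\begin{lemma}\label{level}
There is a class $\epsilon\in K^0(\Mb_{g,n})$ of rank $T_{2g}$ such that
$\ch_F(\epsilon)=0$ for every twisted component $F$ of $I\Mb_{g,n}$.
\end{lemma}

\begin{proof}
For an odd prime $l$, let $h:Y_l\to\Mb_{g,n}$ be the normalization in the
cover of $\sM_{g,n}$ given by abelian level $l$ structures. It is finite of
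degree $|\mathrm{Sp}_{2g}(\mathbb F_l)|$, and $Y_l$ is a projective scheme;
see \cite{De} and \cite[Section 2]{Ho}. Since $\Mb_{g,n}$ is smooth,
$h_*\sO$ defines a class $\epsilon_l\in K^0(\Mb_{g,n})$, whose rank is the
degree of $h$.

The inertia stack of $Y_l$ is $Y_l$ itself, and it maps to the untwisted
component. So the Riemann--Roch theorem \cite{To} for $h$ shows that
$\ch_F(\epsilon_l)=0$ for twisted $F$. The greatest common divisor of the
numbers $|\mathrm{Sp}_{2g}(\mathbb F_l)|$ is $T_{2g}$, a classical fact
recalled in \cite[Section 2]{Ho}. Hence an integral linear combination of
the $\epsilon_l$ has the required rank.
\end{proof}

\section{Automorphism groups of stable maps}

\begin{definition}
An automorphism $\sigma\neq1$ of a stable map $f:(C,x_1,\dots,x_n)\to X$ is
\emph{vertical} if it induces the identity on the stabilization $C^{st}$ of
the pointed curve. This condition is open and closed on $I\sM$, so we may
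also speak of vertical components $F$.
\end{definition}

In this section we fix a vertical component $F$ and a point $(f,\sigma)$ of
it, and let $G$ be the cyclic group generated by $\sigma$. We also fix an
ample divisor $H$ on $X$.

The irreducible components of $C$ are of three kinds. The \emph{core}
components are those not contracted by $C\to C^{st}$. They are fixed
pointwise by $G$. Each contracted fibre is a tree of smooth rational curves.
Over a node of $C^{st}$ this tree contains a unique chain joining the two
branches. Over a marked point it contains a unique chain joining the core to
the marking. The members of these chains are the \emph{chain} components.
Each of them is preserved by $G$, and so are its two ends. All the remaining
components are \emph{tail} components. A tail component has a distinguished
node, its \emph{root}, leading towards the core.

We say that a component is \emph{rotated} if its stabilizer in $G$ acts on
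it nontrivially. It is then a $\mathbb P^1$ with a cyclic group of
rotations, whose two fixed points we call the \emph{poles}. The poles of a
rotated chain component are its two ends. One pole of a rotated tail
component is its root.

No element of $G$ exchanges the two branches of a node. Also $G$ acts
trivially on $H^*(C,\sO)=H^*(C^{st},\sO)$. Therefore $\bar C=C/G$ is an
$n$-pointed prestable curve of genus $g$ with stabilization $C^{st}$, and
its nodes correspond to the orbits of nodes of $C$. Let $\bar f:\bar C\to X$
be the induced map. For $m\geq1$, let $\bar C_m$ be the union of the
components of $\bar C$ over which $C\to\bar C$ has degree $m$, and put
$$
k_m=\deg\big(\bar f^*K_X|_{\bar C_m}\big)\in\mathbb Z.
$$
Then $K_X\cdot\beta=\sum_m mk_m$. For $m\geq2$, the preimage of $\bar C_m$
is a union of rational components of $C$, of total canonical degree $mk_m$.
Thus
\begin{equation}\label{nu}
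mk_m\leq\nu(\beta)\qquad(m\geq2).
\end{equation}

\begin{lemma}\label{perm}
Let $P_m$ be the $m$-dimensional representation in which $\sigma$ permutes a
basis cyclically. For any vector bundle $V$ on $X$, we have the following
equality of virtual representations of $G$:
$$
\chi(C,f^*V)=(1-g)(\rk V)\,P_1
+\sum_m\deg\big(\bar f^*V|_{\bar C_m}\big)\,P_m .
$$
\end{lemma}

\begin{proof}
Decompose the direct image of $\sO_C$ on $\bar C$ into eigensheaves
$\mathcal F_\zeta$. The generic rank of $\mathcal F_\zeta$ along $\bar C_m$
is $1$ if $\zeta^m=1$, and $0$ otherwise. By the Riemann--Roch theorem on
$\bar C$,
$$
\chi(\mathcal F_\zeta\otimes\bar f^*V)=(\rk V)\,\chi(\mathcal F_\zeta)
+\sum_{m:\ \zeta^m=1}\deg\big(\bar f^*V|_{\bar C_m}\big).
$$
Finally $\chi(\mathcal F_1)=1-g$, and $\chi(\mathcal F_\zeta)=0$ for
$\zeta\neq1$, since $G$ acts trivially on $H^*(C,\sO)$.
\end{proof}

The stack of pointed prestable curves with an action of $G$ is smooth. At
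$(C,\sigma)$ it has dimension
$$
\delta=\dim\Ext^1\big(\Omega_C(\textstyle\sum x_i),\sO_C\big)^G
-\dim\Ext^0\big(\Omega_C(\sum x_i),\sO_C\big)^G .
$$
Lemma \ref{perm} with $V=T_X$ gives $\vd F=\delta+(1-g)\dim X-\sum_mk_m$.
Consequently
\begin{equation}\label{excess}
\vd F-\vd\sM=\delta-(3g-3+n)+\sum_{m\geq2}(m-1)k_m .
\end{equation}

\begin{proposition}\label{delta}
We have $\delta\leq3g-3+n$. If equality holds, then no chain component is
rotated.
\end{proposition}

\begin{proof}
Let $\tilde C$ be the normalization of $C$, and $S\subset\tilde C$ the set
of special points, that is, markings and branches of nodes. As a virtual
representation, $\Ext^1-\Ext^0$ is equal to
$$
\bigoplus_{\text{nodes }y}T'_y\otimes T''_y\ -\
\chi\big(\tilde C,T_{\tilde C}(-S)\big),
$$
where $T'_y$ and $T''_y$ are the tangent lines of the two branches. Call $y$
\emph{unbalanced} if its stabilizer acts nontrivially on
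$T'_y\otimes T''_y$. Let $U$ be the set of orbits of unbalanced nodes. Let
$B$ be the set of orbits of poles which are not special points.

The invariants of the first term have dimension equal to the number of nodes
of $\bar C$ minus $|U|$. The invariant local sections of $T_{\tilde C}(-S)$
are the vector fields on $\tilde C/G$ that vanish at the special points and
at $B$. The same formula for $\bar C$, with no group, gives $3g-3+n$.
Comparing the two, we find
$$
\delta=3g-3+n+|B|-|U|.
$$

We now construct an injection $B\to U$. Let $x$ be a pole which is not
special. It lies on a rotated tail component $R$, and the other pole of $R$
is its root $y$. The stabilizer of $y$ is that of $R$, so it acts
nontrivially on the tangent line of $R$ at $y$.

Suppose that $y$ is balanced. Then this stabilizer also acts nontrivially on
the other branch. So the other component $R'$ through $y$ is rotated, with
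$y$ as a pole. It is not a core component. It is not a chain component
either, because the root of a tail component is never an end of a chain
component. Thus $R'$ is again a rotated tail component, and we pass on to
its root.

Each step moves towards the core, so we eventually reach an unbalanced root.
From that root we recover $x$ by going outwards from pole to pole. This
gives an equivariant injection on points, and hence an injection $B\to U$.

If a chain contains a rotated component, take the first one along the chain,
starting from the core. The node preceding it is unbalanced and is not a
root. In this case $|B|<|U|$.
\end{proof}

Equality in Proposition \ref{delta} does occur, for example for a cyclic
cover of a rational curve attached to the core at one ramification point. So
even on a Calabi--Yau manifold there are vertical components with
$\vd F=\vd\sM$. The next proposition disposes of them.

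\begin{proposition}\label{vanish}
If $\delta=3g-3+n$, then for all $\alpha$, $a_i$ and $\phi_i$,
$$
\int_{[F]^{\vir}}\rho^*\alpha\prod_{i=1}^n\psi_i^{a_i}\ev_i^*\phi_i=0 .
$$
\end{proposition}

\begin{proof}
Let $\bar\beta=\bar f_*[\bar C]$ and $\sM'=\Mb_{g,n}(X,\bar\beta)$.
Stabilizing the map $\bar f$ defines a proper morphism $q:F\to\sM'$ which
commutes with $\rho$ and $\ev$.

By Proposition \ref{delta}, at every point of $F$ the core and chain
components are fixed pointwise. Each tree of tail components attached to
them has positive degree, so some part of it survives the stabilization of
$\bar f$. Hence the core and chain components keep all their special points,
and none of them is contracted. The markings lie on these components, so
$L_i|_F=q^*L_i$. Thus the integrand is pulled back from $\sM'$, and it is
enough to prove that $q_*[F]^{\vir}=0$.

Following Costello \cite{Cos}, let $\mathfrak M$ be the stack of $n$-pointed
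prestable curves of genus $g$ with a weight in $\mathbb Q_{\geq0}$ on each
component. Weights add when nodes are smoothed, and unstable components are
required to have positive weight. This stack is \'etale over the stack of
prestable curves, so it is smooth of dimension $3g-3+n$. Weighting by
$H$-degrees maps both $\sM$ and $\sM'$ to $\mathfrak M$.

Consider the stack of objects of $\mathfrak M$ with an action of $G$, and
let $\mathfrak F$ be the connected component to which $F$ maps. It is smooth
of dimension $\delta$. All its actions are nontrivial and become trivial on
the stabilization. Define a morphism $\mathfrak F\to\mathfrak M$ as follows.
Take the quotient curve. Give each of its components the total weight lying
over it, divided by the covering degree. Then contract unstable components
of weight zero until none is left.

A $G$-invariant map from $C$ with the prescribed degrees is the same as a
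map from this contracted quotient with the induced degrees. So $F$ is an
open and closed substack of $\mathfrak F\times_{\mathfrak M}\sM'$. Let $\pi$
denote the universal curve, and let $[E_0\to E_1]$ be a complex of vector
bundles on $\sM'$ representing $R\pi_*f^*T_X$. Its pullback is the invariant
part of $R\pi_*f^*T_X$ on $F$. In other words, the obstruction theory of $F$
relative to $\mathfrak F$ is pulled back from that of $\sM'$ relative to
$\mathfrak M$. By \cite{BF}, the class $[F]^{\vir}$ is the intersection of
the zero section with a cone
$$
\mathfrak c_F\subset q^*E_1
\quad\text{of pure dimension }\delta+\rk E_0 .
$$

A curve in $\mathfrak F$ differs from its stabilization. So it has a
component of positive weight outside the core, and its image in
$\mathfrak M$ is reducible. Since $\mathfrak F$ is reduced, the morphism
$\mathfrak F\to\mathfrak M$ factors through the divisor $\mathfrak D$ of
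singular curves. Put $Z=\mathfrak D\times_{\mathfrak M}\sM'$. The intrinsic
normal cone of $Z\to\mathfrak D$ defines a cone
$$
\mathfrak c_Z\subset E_1|_Z
\quad\text{of pure dimension }3g-4+n+\rk E_0 .
$$
As $F$ is open in $\mathfrak F\times_{\mathfrak D}Z$, base change for normal
cones \cite[Section 7]{BF} gives $\mathfrak c_F\subset q^*\mathfrak c_Z$.
Hence the proper map $q^*E_1\to E_1$ sends $\mathfrak c_F$ into a substack
of smaller dimension, and the pushforward of $[\mathfrak c_F]$ is zero.
Proper pushforward commutes with intersection with the zero section, so
$q_*[F]^{\vir}=0$.
\end{proof}

The last lemma is needed only for descendants.

\begin{lemma}\label{order}
The eigenvalue of $\sigma$ on $L_i$ has order at most $H\cdot\beta$.
\end{lemma}

\begin{proof}
Since $\sigma$ is vertical, $C$ is unstable and $\beta\neq0$. Suppose that
the order is $m\geq2$. Then $x_i$ lies on a chain component $R$ on which
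$\sigma$ is a rotation of order $m$. If $f|_R$ is not constant, its degree
is a positive multiple of $m$. If it is constant, then by stability a tree
of tail components is attached to $R$ away from the poles. This tree has
positive degree, and it has $m$ disjoint translates under $G$.
\end{proof}

\section{Prime factors of $\sD_{g,\nu}$}

\begin{theorem}\label{thm}
Let $X$ be a smooth complex projective variety, $H$ an ample divisor,
$\beta$ an effective class with $\nu(\beta)\leq\nu$, and $2g-2+n>0$. Put
$\ell=\lcm(1,2,\dots,H\cdot\beta)$, with $\ell=1$ if $\beta=0$. Then for all
$K$-integral classes $\alpha,\phi_1,\dots,\phi_n$ and all $a_i\geq0$,
$$
T_{2g}\,C_\nu\,\ell^{\,a_1+\cdots+a_n}\,
\langle\tau_{a_1}(\phi_1)\cdots\tau_{a_n}(\phi_n)\mid\alpha\rangle_{g,\beta}
\ \in\ \mathbb Z .
$$
In particular, $\sD_{g,\nu}$ is finite and divides $T_{2g}C_\nu$.
\end{theorem}

\begin{proof}
Let $\Omega$ be the integrand of \eqref{gw} and put $a=\sum a_i$. We may
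assume that $\Omega$ has cohomological degree $2\vd\sM$. Choose
$\xi\in K^0(\Mb_{g,n})$ and $\eta\in K^0_{\mathrm{top}}(X^n)$ whose Chern
characters have leading terms $\alpha$ and
$\phi_1\times\cdots\times\phi_n$. The latter class has even degree, so an
exterior product of $K$-theory classes on $X$ will do for $\eta$.

With $\pi$ the universal curve and $f$ the universal map, set
$$
u=R\pi_*f^*K_X-R\pi_*\sO\ \in K^0(\sM),\qquad
w_m=\sum_{j\mid m}\mu(m/j)\,\Psi^j(u).
$$
Here $\mu$ is the M\"obius function and the $\Psi^j$ are the Adams
operations. For $m\geq2$ the class $w_m$ has rank zero.

At a point of a vertical component, Lemma \ref{perm} shows that the fibre of
$u$ is $\sum_mk_mP_m$. The trace of $\sigma$ on $\Psi^j(u)$ is the trace of
$\sigma^j$ on $u$, which is $\sum_{m\mid j}mk_m$. By M\"obius inversion,
\begin{equation}\label{trace}
\ch_F(w_m)=mk_m+\{\text{terms of positive degree}\}.
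\end{equation}
In particular, the integers $k_m$ are constant on $F$.

Now define
$$
e=\prod_{\substack{m\geq2,\ k\geq1\\ km\leq\nu}}(km-w_m)^{km},\qquad
E=\rho^*(\epsilon\,\xi)\cdot e\cdot\prod_{i=1}^n(L_i^{\ell}-1)^{a_i},
$$
with $\epsilon$ as in Lemma \ref{level}. The rank of $e$ is $C_\nu$. This
class imitates the product over character values with which Blichfeldt
\cite{Bl} bounded the orders of finite linear groups. We evaluate the sum
\eqref{int} term by term.

On the untwisted components, the integrand is $T_{2g}C_\nu\ell^a\,\Omega$
plus terms of higher degree. So these components contribute exactly the
number in the statement. It remains to show that each twisted component $F$
contributes zero.

\emph{Case i)} $F$ is not vertical. Then $F$ maps to a twisted component of
$I\Mb_{g,n}$. By Lemma \ref{level} we have $\ch_F(\rho^*\epsilon)=0$, and so
$\ch_F(E)=0$.

In the two remaining cases $F$ is vertical. Then $\sigma$ acts trivially on
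$\rho^*(\epsilon\,\xi)$, and also on $L_i^\ell$ by Lemma \ref{order}. So the
integrand on $F$ has the form
\begin{equation}\label{vert}
\big(T_{2g}\ell^a\,\Omega+\{\text{terms of higher degree}\}\big)\,
\ch_F(e)\Td_F .
\end{equation}

\emph{Case ii)} $F$ is vertical and $k_m>0$ for some $m\geq2$. For each such
$m$, the inequality \eqref{nu} shows that $(mk_m-w_m)^{mk_m}$ is one of the
factors of $e$. By \eqref{trace}, the class $\ch_F(e)$ has no terms of
degree less than $2s$, where
$$
s=\sum_{m\geq2,\ k_m>0}mk_m\ >\ \sum_{m\geq2}(m-1)k_m\ \geq\ \vd F-\vd\sM .
$$
The last inequality comes from \eqref{excess} and Proposition \ref{delta}.
Thus every term of \eqref{vert} has degree greater than $2\vd F$, and the
integral is zero.

\emph{Case iii)} $F$ is vertical and $k_m\leq0$ for all $m\geq2$. Then
$\vd F\leq\vd\sM$, again by \eqref{excess} and Proposition \ref{delta}. If
the inequality is strict, the integral vanishes for reasons of degree.
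Otherwise $\delta=3g-3+n$, and the integral of \eqref{vert} is a constant
multiple of $\int_{[F]^{\vir}}\Omega$. This is zero by Proposition
\ref{vanish}.

The theorem now follows from \eqref{int}.
\end{proof}

Combining Theorem \ref{thm} with Lemma \ref{lower}, we obtain exact values.

\begin{corollary}\label{exact}
Let $g,\nu\geq0$. Then
\begin{itemize}
\item[i)] $\sD_{g,0}=\sD_{g,1}=T_{2g}$,
\item[ii)] $\ord_p\sD_{g,\nu}=\ord_pT_{2g}$ for every prime $p>\nu$.
\end{itemize}
\end{corollary}

For the following varieties, one denominator serves for all curve classes.

\begin{corollary}\label{nef}
Consider the genus $g$ ancestor invariants of $X$, for all $n$ and $\beta$.
\begin{itemize}
\item[i)] If $-K_X$ is nef, or more generally if $K_X\cdot R\leq0$ for every
rational curve $R\subset X$, then their denominators divide $T_{2g}$.
\item[ii)] If $K_X$ is nef, then their denominators divide $T_{2g}C_\nu$,
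where
$$\nu=\max\{0,(\dim X-3)(1-g)\}.$$
\end{itemize}
\end{corollary}

\begin{proof}
In (i) we have $\nu(\beta)=0$. In (ii) we have
$\nu(\beta)\leq K_X\cdot\beta$. For $\beta\neq0$ the virtual class is pulled
back from $\Mb_{g,0}(X,\beta)$, so it is zero unless
$K_X\cdot\beta\leq(\dim X-3)(1-g)$.
\end{proof}

For example, on a Fano or Calabi--Yau manifold of any dimension, the
ancestor invariants of genus $0,1,2,3$ become integers after multiplication
by $1$, $24$, $5760$, $2903040$ respectively. For a fixed descendant
insertion, the invariants of degree at most $d$ have the common denominator
$T_{2g}\lcm(1,\dots,d)^{\sum a_i}$. Their generating series therefore
converges $p$-adically on the open unit disc, for every prime $p$.

Primary invariants with $\beta\neq0$ and $2g-2+n\leq0$ are reduced to
Theorem \ref{thm} by the divisor equation. This costs a factor
$(H\cdot\beta)^{3-n}$ in genus zero and a factor $H\cdot\beta$ in genus one.

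\section{An invariant of an intersection of quadrics}

One might hope that the factor $C_\nu$ is an artifact of the proof. The
following computation shows that it is not. We omit $\alpha=1$ and $\tau_0$
from the notation, and label curve classes by their degree.

\begin{proposition}\label{quad}
Let $p$ be an odd prime and $r=2p+2$. Let $X\subset\mathbb P^{2r-2}$ be a
smooth complete intersection of $r$ quadrics, with hyperplane class $H$.
Then the curve class $\beta$ of degree $p$ has $\nu(\beta)\leq p$, and
$$
\ord_p\langle H,H,H^{p-2}\rangle_{0,p}=1-p .
$$
\end{proposition}

\begin{proof}
We have $\dim X=2p$, $\int_XH^{2p}=2^r$ and $K_X=H$. So the class of degree
$d$ has $\nu\leq d$. Put
$$
I(z)=z\sum_{d\geq0}Q^dI_d,\qquad
I_d=\frac{\prod_{m=1}^{2d}(2H+mz)^r}{\prod_{m=1}^{d}(H+mz)^{2r-1}},
$$
and write $z+t(-z)$ for the part of $I(z)$ with nonnegative powers of $z$.
Then $t=\sum_{d\geq1}Q^dt_d$, and $t_d\in\mathbb Z_{(p)}[H,z]$ for $d<p$.

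The quantum Lefschetz theorem \cite{CG,Co} says that $I(-z)$ lies on
Givental's Lagrangian cone of $X$. Explicitly,
$$
I(z)=z+t(-z)+\sum_{d,n,b}\frac{Q^d}{n!}
\Big\langle\underbrace{t(\psi),\dots,t(\psi)}_{n},
\frac{\phi_b}{z-\psi}\Big\rangle_{0,d}\,\phi^b .
$$
Here $\{\phi_b\}$ and $\{\phi^b\}$ are dual bases of $H^*(X,\mathbb Q)$, and
the terms with $d=0$ and $n\leq1$ are omitted.

Take the coefficient of $Q^pz^{-1}$ and pair it with $H^{p-2}$. As $I_p$ is
homogeneous of degree $p$ in $H$ and $z$, the left side gives $2^rc$, where
$c$ is the coefficient of $H^{p+2}z^{-2}$ in $I_p$. On the right side, the
term $n=0$ gives $\langle H^{p-2}\rangle_{0,p}$. The other terms have
$1\leq n\leq p$ and $d<p$, and they involve only the $t_j$ with $j<p$.

The descendant invariants in these other terms lie in $\mathbb Z_{(p)}$. For
$n\geq2$ this is Theorem \ref{thm}. For $n=1$ we have $0<d<p$, and it
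follows by induction on $a$ from the divisor equation
$$
d\,\langle\tau_a(\phi),\phi'\rangle_{0,d}
=\langle H,\tau_a(\phi),\phi'\rangle_{0,d}
-\langle\tau_{a-1}(H\phi),\phi'\rangle_{0,d},
$$
where $\tau_{-1}=0$. Since $\ord_p n!\leq1$, we conclude that
\begin{equation}\label{close}
\langle H^{p-2}\rangle_{0,p}-2^rc\ \in\ p^{-1}\mathbb Z_{(p)} .
\end{equation}

To find $\ord_pc$, treat $H$ as a variable and substitute $z=1$, $H=px$ in
$I_p$. Separating the factors with $p\mid m$ from the rest, we get
$$
I_p=2^rp\;W(x)\,(1+2x)^r(1+x)^{1-r},
$$
where $W\in\mathbb Z_{(p)}[[x]]$ is congruent modulo $p$ to a nonzero
constant. Modulo $p$ we also have
\begin{align*}
(1+2x)^r(1+x)^{1-r}
&\equiv\Big(\frac{1+2x^p}{1+x^p}\Big)^2\,\frac{(1+2x)^2}{1+x}\\
&=\big(1+2x^p+O(x^{2p})\big)\Big(4x+\frac1{1+x}\Big).
\end{align*}
Because $p$ is odd and $p+2<2p$, the coefficient of $x^{p+2}$ here is
$-1+2=1$. Therefore $\ord_p(p^{p+2}c)=1$, that is, $\ord_pc=-p-1$.

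By \eqref{close}, the invariant $\langle H^{p-2}\rangle_{0,p}$ has the same
valuation. Two applications of the divisor equation multiply it by $p^2$,
which proves the proposition.
\end{proof}

We can now extend the description of prime factors in
\cite[Theorem 4.3]{LX} from a point to all targets.

\begin{corollary}\label{primes}
Let $p$ be a prime number.
\begin{itemize}
\item[i)] If $g\geq1$, then $p\mid\sD_{g,\nu}$ if and only if
$p\leq\max(2g+1,\nu)$.
\item[ii)] If $p$ is odd and $2g+1<p\leq\nu<2p$, then $\ord_p\sD_{g,\nu}$ is
$p-1$ or $p$.
\item[iii)] For fixed $g$ and $\nu\to\infty$,
$$
\big(\tfrac12+o(1)\big)\nu^2\leq\log\sD_{g,\nu}
\leq\nu^2\log^2\nu+\log T_{2g}.
$$
\end{itemize}
\end{corollary}

\begin{proof}
By Lemma \ref{lower} and Proposition \ref{quad}, the number $\sD_{g,\nu}$ is
divisible by $T_{2g}$, and by $p^{p-1}$ for every odd prime $p\leq\nu$. By
Theorem \ref{thm} it divides $T_{2g}C_\nu$.

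For $g\geq1$, the prime factors of $T_{2g}$ are the primes up to $2g+1$,
among them $2$. Those of $C_\nu$ are the primes up to $\nu$. This proves
(i). For (ii), note that $\ord_pC_\nu=p$ when $p\leq\nu<2p$.

In (iii), the lower bound follows from
$\sum_{p\leq\nu}(p-1)\log p\sim\nu^2/2$, a consequence of the prime number
theorem. The upper bound holds because $C_\nu$ has at most $\nu\log\nu$
factors, each at most $\nu^\nu$.
\end{proof}

Two questions are left open. We have not determined the exact exponents in
$\sD_{g,\nu}$ of the primes $p\leq\nu$. Also, when $H^*(X,\mathbb Z)$ has
torsion there may be integral classes which are not $K$-integral, and our
proof does not cover such insertions.

\end{document}
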